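\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[Coherence and derived subgroups of Artin groups]{Coherence and derived subgroups of Artin groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lopez de Gamiz Zearra and Mart\'inez-P\'erez that an Artin group is coherent exactly when it has free derived subgroup. One explicit $2$-cycle obstructs both properties, for all the forbidden graphs at once. No asphericity theorem is needed, and the classification of coherent Artin groups by Droms, Gordon and Wise is recovered rather than assumed.
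\end{abstract}

\maketitle

\section{Introduction}

Artin groups form a family that includes free groups, free abelian groups and braid groups. Let $\Gamma$ be a finite simplicial graph with vertex set $V$, in which each edge $\{a,b\}$ carries an integer label $m_{ab}\geq 2$. Its Artin group is
\[
A_\Gamma=\langle\, V\mid \underbrace{aba\cdots}_{m_{ab}}=\underbrace{bab\cdots}_{m_{ab}}\ \text{ for each edge }\{a,b\}\,\rangle .
\]

A group is \emph{coherent} when all its finitely generated subgroups are finitely presented. In the right-angled case, where every label is $2$, Droms \cite{Droms} proved that $A_\Gamma$ is coherent exactly when $\Gamma$ is chordal, and Droms, B.~Servatius and H.~Servatius \cite{DSS} proved that this also characterizes freeness of the derived subgroup. Gordon \cite{Gordon} determined the coherent Artin groups up to the case of the triangle with labels $(2,3,5)$, which Wise \cite{Wise} settled. The first main theorem of Lopez de Gamiz Zearra and Mart\'inez-P\'erez in \cite{LM} says that coherence and freeness of the derived subgroup are equivalent for every Artin group. That theorem is the subject of this note, and we prove it together with the classification. The trivial group counts as free.

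\begin{theorem*}[Theorem \ref{thm:main}]
For a labeled finite simplicial graph $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] $A_\Gamma$ is coherent;
\item[(ii)] $[A_\Gamma,A_\Gamma]$ is free;
\item[(iii)] every cycle of length at least $4$ in $\Gamma$ has a chord labeled $2$, and every triangle has at most one label greater than $2$.
\end{itemize}
\end{theorem*}

The difficult part is to show that (i) and (ii) fail when (iii) does. In \cite{LM}, the failure of (i) is quoted from \cite{Droms,Gordon,Wise}, and the failure of (ii) needs several separate tools. Long cycles and non-spherical triangles are treated by a rank count in second homology, which rests on the $K(\pi,1)$-conjecture for $2$-dimensional Artin groups \cite{CD}. The triangles $(2,3,3)$ and $(2,3,5)$ use the cohomological dimension of spherical Artin groups \cite{Deligne}, and the triangle $(2,3,4)$ uses work on $\Sigma$-invariants \cite{EM}.

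We replace all of these, including the incoherence theorems, by one computation. Going around a cycle of $\Gamma$, the squares of the vertices and the central elements of the edges form a closed chain in which consecutive elements commute. The resulting tori assemble into a $2$-cycle with twisted coefficients. If the cycle of $\Gamma$ violates (iii), two homomorphisms to a free group give a cup product that does not vanish on this $2$-cycle. This rules out both (i) and (ii).

The closest precedent is due to Jankiewicz and Schreve \cite{JS}, who use the same elements to reprove Wise's theorem. They show that suitable powers of them generate a right-angled Artin group, by CAT(0) geometry in the $2$-dimensional case and by mapping class groups in the spherical case. Here we never need to identify the subgroup that the chain generates. Detecting bad finiteness properties in the homology of a kernel goes back to Stallings \cite{Stallings}, and for right-angled groups our $2$-cycle corresponds to the surface of \cite{DSS}. For arrangement groups, maps to products of free groups of the kind we use for triangles are studied in \cite{CFR}.

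For the other direction we keep the strategy of \cite{Droms,DSS,Gordon,LM}, an induction over amalgams along free abelian subgroups. With the graph condition written as in (iii), Dirac's argument on minimal separators \cite{Dirac} gives the splitting without any case analysis.

Apart from standard facts on Coxeter groups, group homology \cite{Brown} and actions on trees \cite{Serre}, we quote one result: the analogue for pure Artin groups of forgetting strands in a pure braid (Proposition \ref{prop:retraction}).

\section{Preliminaries}

\subsection{Artin groups}

For $T\subseteq V$, we write $A_T$ for the Artin group of the subgraph induced on $T$. Cycles have no repeated vertices but need not be induced; a \emph{chord} is an edge between two non-consecutive vertices of the cycle. We call an edge \emph{heavy} if its label is greater than $2$.

For an edge $\{a,b\}$ with label $m$, put $z_{ab}=(ab)^m$. Applying the defining relation to both halves of this word gives $z_{ab}=(ba)^m=z_{ba}$. It follows that $z_{ab}$ commutes with $a$ and with $b$.

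Let $W$ be the Coxeter group obtained from $A_\Gamma$ by imposing $v^2=1$ for all $v\in V$, and let $W_T$ be its subgroup generated by $T$. The \emph{pure Artin group} $P=\ker(A_\Gamma\to W)$ contains all the elements $a^2$ and $z_{ab}$. The following retraction comes from work of Godelle and Paris \cite{GP} and of Charney and Paris \cite{ChP}. We only need its formula on positive words.

\begin{proposition}[{\cite[Proposition 2.3]{BP}}]\label{prop:retraction}
For each $T\subseteq V$ there is a homomorphism $\rho_T\colon P\to A_T$ with the following property. Suppose that $s_1\cdots s_r\in P$, with $s_i\in V$, and let $w_i$ be the shortest element of the coset $W_Ts_1\cdots s_{i-1}$. Then $\rho_T(s_1\cdots s_r)=\tau_1\cdots\tau_r$, where $\tau_i=v$ if $w_is_iw_i^{-1}$ equals some $v\in T$ in $W$, and $\tau_i=1$ otherwise.
\end{proposition}

\begin{lemma}\label{lem:values}
For every vertex $a$ and every edge $\{a,b\}$,
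\[
\rho_T(a^2)=\begin{cases}a^2&\text{if }a\in T,\\ 1&\text{if }a\notin T,\end{cases}
\qquad
\rho_T(z_{ab})=\begin{cases}z_{ab}&\text{if }a,b\in T,\\ a^2&\text{if }a\in T,\ b\notin T,\\ 1&\text{if }a,b\notin T.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of letters of the word in question. If $U\subseteq T$, then $w_i=1$ and $\tau_i=s_i$ for all $i$. In general, $w_i$ is a suffix of a reduced expression for $s_1\cdots s_{i-1}\in W_U$. Hence $w_i\in W_{T\cap U}\,s_1\cdots s_{i-1}$, and every non-trivial $\tau_i$ lies in $T\cap U$. This settles the case $T\cap U=\varnothing$.

There remains the word $(ab)^m$, where $m=m_{ab}$ and $T\cap U=\{a\}$. Here $\tau_i=a$ exactly when the element
\[
(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}=(ab)^{i-1}a
\]
equals $a$ in $W$. Since $ab$ has order $m$ in $W$, this happens just for $i=1$ and $i=m+1$.
\end{proof}

\subsection{Dihedral Artin groups}

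From now on, $F$ is the free group with basis $\alpha,\beta$. The facts below are well known; the freeness of $\langle a^2,b^2\rangle$ is the two-generator case of \cite{CrP}. We include their short proofs.

\begin{lemma}\label{lem:dihedral}
Let $a,b$ be distinct vertices that are not joined by an edge labeled $2$, and put $D=A_{\{a,b\}}$.
\begin{itemize}
\item[(a)] The assignment $a^2\mapsto\alpha$, $b^2\mapsto\beta$ defines an isomorphism from $\langle a^2,b^2\rangle\leq D$ to $F$. If $a,b$ are adjacent, it extends to a homomorphism $\langle a^2,b^2,z_{ab}\rangle\to F$ that kills $z_{ab}$.
\item[(b)] If $a,b$ are adjacent, then $D\times\Z^n$ is coherent and has free derived subgroup, for every $n\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a,b$ are not adjacent, then $D$ is free and (a) is clear. So let $m=m_{ab}\geq3$.

(a) Put $c=2\cos(\pi/m)\geq1$ and consider the M\"obius transformations $A(x)=x+c$, $J(x)=-1/x$ and $B=JAJ$. We have $J^2=1$, and $(AJ)^m=(JA)^m=1$ because $AJ$ has trace $\pm c$. Thus both alternating words of length $m$ in $A,B$ equal $J^m$, and $a\mapsto A$, $b\mapsto B$ is a representation of $D$. Non-zero powers of $A^2$ send $\{|x|<1\}$ into $\{|x|>1\}\cup\{\infty\}$, and those of $B^2$ do the reverse. By ping-pong, $a^2,b^2$ are a basis of a free group. This group has trivial center, so $\langle a^2,b^2,z_{ab}\rangle=\langle a^2,b^2\rangle\times\langle z_{ab}\rangle$.

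(b) Let $K$ be the kernel of the map $D\to\Z$ sending $a$ and $b$ to $1$. By Reidemeister--Schreier, $K$ has generators $y_i=a^iba^{-i-1}$ and relations $y_iy_{i+2}\cdots=y_{i+1}y_{i+3}\cdots$ for $i\in\Z$. The $i$-th relation contains each of $y_i,\dots,y_{i+m-1}$ exactly once, so successive elimination shows that $K$ is free on $y_0,\dots,y_{m-2}$. The derived subgroup of $D\times\Z^n$ lies in $K$ and is therefore free. Moreover, $K\times\langle z_{ab}\rangle\times\Z^n$ has finite index in $D\times \Z^n$. It is coherent, since a finitely generated subgroup projects onto a finitely generated free group with finitely generated abelian kernel. Hence $D\times\Z^n$ is coherent.
\end{proof}

\section{Coherence and the derived subgroup}

\begin{theorem}\label{thm:main}
For a labeled finite simplicial graph $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] $A_\Gamma$ is coherent;
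\item[(ii)] $[A_\Gamma,A_\Gamma]$ is free;
\item[(iii)] every cycle of length at least $4$ in $\Gamma$ has a chord labeled $2$, and every triangle has at most one heavy edge.
\end{itemize}
\end{theorem}

The theorem is the conjunction of Propositions \ref{prop:good} and \ref{prop:bad}. We start with the graphs that satisfy (iii).

\begin{proposition}\label{prop:good}
If $\Gamma$ satisfies {\rm(iii)}, then $A_\Gamma$ is coherent and $[A_\Gamma,A_\Gamma]$ is free.
\end{proposition}

\begin{proof}
Condition (iii) passes to induced subgraphs. We use induction on $|V|$, proving at the same time that
\begin{itemize}
\item[$(*)$] the vertices of any complete subgraph without heavy edges are linearly independent in the abelianization $A_\Gamma^{\ab}$.
\end{itemize}

Suppose that $\Gamma$ is complete. Two heavy edges would either lie in a triangle or be the two chords of a $4$-cycle, so there is at most one. Thus $A_\Gamma$ is free abelian or is as in Lemma \ref{lem:dihedral}(b). The only possible relation in $A_\Gamma^{\ab}$ identifies the ends of the heavy edge, so $(*)$ holds too.

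Otherwise, choose non-adjacent vertices $a,b$ and a minimal, possibly empty, set $\Delta\subseteq V\setminus\{a,b\}$ separating them. Let $U_a,U_b$ be the components of $\Gamma\setminus\Delta$ containing $a$ and $b$. By minimality, each vertex of $\Delta$ has a neighbor in both. Given distinct $u,v\in\Delta$, join them by a shortest path whose interior is non-empty and lies in $U_a$, and do the same in $U_b$. These paths form a cycle of length at least $4$ whose only possible chord is $\{u,v\}$. So $\{u,v\}$ is an edge labeled $2$, and $A_\Delta$ is free abelian on $\Delta$.

Put $V_1=U_a\cup\Delta$, $V_2=V\setminus U_a$ and $G_i=A_{V_i}$. Both $V_i$ are proper subsets of $V$, and every complete subgraph lies in one of them. By induction, $A_\Delta$ embeds in $G_i^{\ab}$, and hence in $G_i$. The presentations now give
\[
A_\Gamma=G_1\ast_{A_\Delta}G_2,\qquad
A_\Gamma^{\ab}=(G_1^{\ab}\oplus G_2^{\ab})/\{(x,-x): x\in A_\Delta\}.
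\]
In particular, both groups $G_i^{\ab}$ embed in $A_\Gamma^{\ab}$. This proves $(*)$, and shows that $[A_\Gamma,A_\Gamma]$ meets $G_i$ in $[G_i,G_i]$ and meets $A_\Delta$ trivially. Being normal, it acts on the Bass--Serre tree with free vertex stabilizers and trivial edge stabilizers, so it is free.

Coherence follows by the usual argument of \cite{KS}. A finitely generated subgroup of $A_\Gamma$ splits as a finite graph of groups whose edge groups embed in $A_\Delta$ and whose vertex groups embed in $G_1$ or $G_2$. The edge groups are finitely generated, hence so are the vertex groups. By induction the latter are finitely presented, and then so is the subgroup.
\end{proof}

The converse rests on the next lemma, which applies to arbitrary groups. The model is $H=F\times F$ with its two projections and the closed chain $(\alpha,1)$, $(1,\alpha)$, $(\beta,1)$, $(1,\beta)$.

\begin{lemma}\label{lem:chain}
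Let $H$ be a group generated by $x_0,x_1,\dots,x_k=x_0$, where each $x_i$ commutes with $x_{i+1}$. Suppose that there are homomorphisms $f,g\colon H\to F$ and indices $0<p<q<k$ such that
\begin{itemize}
\item[(1)] $f(x_i),g(x_i)\in\langle\alpha\rangle$ for $0\leq i\leq p$;
\item[(2)] $f(x_i)\in\langle\beta\rangle$ for $p\leq i\leq q$;
\item[(3)] $g(x_i)\in\langle\beta\rangle$ for $q\leq i\leq k$;
\item[(4)] $f(x_i)g(x_i)$ has non-zero total exponent sum for every $i$.
\end{itemize}
Then $[H,H]$ is not free and $H$ is not coherent.
\end{lemma}

\begin{proof}
\emph{The cycle.} Let $\theta\colon H\to Q$ be a homomorphism to an abelian group. The bar complex computing $H_*(H;\Z Q)$ consists of free $\Z Q$-modules, with
\begin{align*}
\partial[x|y]&=\theta(x)[y]-[xy]+[x],\\
\partial[x|y|w]&=\theta(x)[y|w]-[xy|w]+[x|yw]-[x|y].
\end{align*}
Taking indices modulo $k$, put $d_j=\theta(x_j)-1$ and $D_i=\prod_{j\neq i}d_j$, and let
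\[
c_i=\Big(\prod_{j\neq i,i+1}d_j\Big)\big([x_i|x_{i+1}]-[x_{i+1}|x_i]\big).
\]
As $x_i$ and $x_{i+1}$ commute, $\partial c_i=D_{i+1}[x_{i+1}]-D_i[x_i]$. Hence $\xi_\theta=c_0+\dots+c_{k-1}$ is a cycle.

\smallskip
\emph{The cocycle.} Let $\Lambda=\Z[t^{\pm1}]$ and represent $F$ by
\[
\alpha\mapsto\begin{pmatrix}t&t-1\\0&1\end{pmatrix},\qquad
\beta\mapsto\begin{pmatrix}t&0\\0&1\end{pmatrix}.
\]
Write $(\lambda(x),\phi(x))$ and $(\mu(x),\psi(x))$ for the top rows of the matrices of $f(x)$ and $g(x)$. Then $\lambda,\mu\colon H\to\langle t\rangle$ are homomorphisms, and
\[
\phi(xy)=\phi(x)+\lambda(x)\phi(y),\qquad \psi(xy)=\psi(x)+\mu(x)\psi(y).
\]
Take for $\theta$ the product $\chi=\lambda\mu\colon H\to\langle t\rangle$; by (4), every $d_j$ is then non-zero. Define a $\Lambda$-linear map on $2$-chains by
\[
\omega[x|y]=\phi(x)\mu(x)\psi(y).
\]
This is the cup product of $\phi$ and $\psi$. It vanishes on boundaries, because
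\[
\omega[xy|w]-\chi(x)\omega[y|w]=\phi(x)\mu(xy)\psi(w)=\omega[x|yw]-\omega[x|y].
\]
So it induces a $\Lambda$-linear map $\omega\colon H_2(H;\Lambda)\to\Lambda$.

\smallskip
\emph{The evaluation.} By (2), $\phi$ vanishes on $x_p,\dots,x_q$, and by (3), $\psi$ vanishes on $x_q,\dots,x_k$. Thus $\omega(c_i)=0$ for $p\leq i<k$. On $x_0,\dots,x_p$, condition (1) gives $\phi=\lambda-1$ and $\psi=\mu-1$. For $x,y$ among these elements we therefore have
\[
\omega[x|y]=(\lambda(x)-1)\mu(x)(\mu(y)-1)=\eta(\partial[x|y]),
\]
where $\eta$ is the $\Lambda$-linear map on $1$-chains with $\eta[x]=\mu(x)-1$ for all $x\in H$. Since $\langle\alpha\rangle\cap\langle\beta\rangle=1$, we have $f(x_p)=1$ and $g(x_0)=1$, so $\eta[x_p]=d_p$ and $\eta[x_0]=0$. Summing over $0\leq i<p$, we obtain
\[
\omega(\xi_\chi)=\eta\big(D_p[x_p]-D_0[x_0]\big)=d_0d_1\cdots d_{k-1}\neq0 .
\]

\smallskip
\emph{The derived subgroup.} The map $\chi$ factors through the abelianization $\pi\colon H\to H^{\ab}$, and the induced change of coefficients sends $\xi_\pi$ to $\xi_\chi$. Hence $H_2(H;\Z H^{\ab})\neq0$. By Shapiro's lemma this group is $H_2([H,H];\Z)$, so $[H,H]$ is not free.

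\smallskip
\emph{Incoherence.} Let $N=\ker\chi$. As $\chi(H)$ has finite index in $\langle t\rangle$, Shapiro's lemma identifies $H_2(H;\Lambda)$ with a finite direct sum of copies of $H_2(N;\Z)$. Its image under $\omega$ is a non-zero ideal of $\Lambda$, which is not finitely generated as an abelian group. Therefore $N$ is not finitely presented.

To see that $N$ is finitely generated, put $B_i=\langle x_i,x_{i+1}\rangle$. Form the graph with vertex set $\bigsqcup_i H/B_i$ and edge set $\bigsqcup_i H/\langle x_i\rangle$, where $h\langle x_i\rangle$ joins $hB_{i-1}$ to $hB_i$. The vertices $B_0,\dots,B_{k-1}$ lie in one component and their stabilizers generate $H$, so the graph is connected. Each $N\langle x_i\rangle$ has finite index in $H$, since $\chi(x_i)\neq1$. Thus $N$ acts on a connected graph with finite quotient and finitely generated abelian vertex stabilizers, and so it is finitely generated.
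\end{proof}

\begin{proposition}\label{prop:bad}
If $\Gamma$ does not satisfy {\rm(iii)}, then $A_\Gamma$ is not coherent and $[A_\Gamma,A_\Gamma]$ is not free.
\end{proposition}

\begin{proof}
A cycle $v_1,\dots,v_n$ of $\Gamma$ gives the closed chain
\[
(x_0,x_1,\dots,x_{2n})=(v_1^2,\ z_{v_1v_2},\ v_2^2,\ z_{v_2v_3},\ \dots,\ v_n^2,\ z_{v_nv_1},\ v_1^2),
\]
in which consecutive elements commute. Let $H\leq P$ be the subgroup it generates. Both (i) and (ii) pass to subgroups, so it suffices to find a cycle for which Lemma \ref{lem:chain} applies to $H$. All values of the maps $\rho_T$ below are read from Lemma \ref{lem:values}.

Suppose first that $(v_1,v_2,v_3)=(a,b,c)$ is a triangle in which $\{a,b\}$ and $\{b,c\}$ are heavy. Using Lemma \ref{lem:dihedral}(a), let $f$ be $\rho_{\{a,b\}}|_H$ followed by $(a^2,b^2,z_{ab})\mapsto(\alpha,\beta,1)$, and let $g$ be $\rho_{\{b,c\}}|_H$ followed by $(b^2,c^2,z_{bc})\mapsto(\alpha,\beta,1)$. Their values are
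\[
\begin{array}{c|cccccc}
 &a^2&z_{ab}&b^2&z_{bc}&c^2&z_{ca}\\ \hline
f&\alpha&1&\beta&\beta&1&\alpha\\
g&1&\alpha&\alpha&1&\beta&\beta
\end{array}
\]
and Lemma \ref{lem:chain} applies with $p=1$ and $q=3$.

If there is no such triangle, let $v_1,\dots,v_n$ be a shortest cycle of length at least $4$ with no chord labeled $2$. If $n\geq5$, it has no chord at all, since a chord would cut off a shorter cycle of the same kind. Using Lemma \ref{lem:dihedral}(a), let $f$ be $\rho_{\{v_1,v_3\}}|_H$ followed by $(v_1^2,v_3^2)\mapsto(\alpha,\beta)$. Put $T=\{v_2,v_4,\dots,v_n\}$, and let $g$ be $\rho_T|_H$ followed by
\begin{itemize}
\item $(v_2^2,v_4^2)\mapsto(\alpha,\beta)$ if $n=4$, again by Lemma \ref{lem:dihedral}(a);
\item $v_2\mapsto\alpha$ and $v_4,\dots,v_n\mapsto\beta$ if $n\geq5$; this is a homomorphism on $A_T$ because $v_2$ has no neighbor in $T$.
\end{itemize}
Up to replacing entries by positive powers, the values are
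\[
\begin{array}{c|cccccccccc}
 &v_1^2&z_{v_1v_2}&v_2^2&z_{v_2v_3}&v_3^2&z_{v_3v_4}&v_4^2&\cdots&v_n^2&z_{v_nv_1}\\ \hline
f&\alpha&\alpha&1&\beta&\beta&\beta&1&\cdots&1&\alpha\\
g&1&\alpha&\alpha&\alpha&1&\beta&\beta&\cdots&\beta&\beta
\end{array}
\]
and Lemma \ref{lem:chain} applies with $p=2$ and $q=4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M.~A. Blufstein and L.~Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2204.05142.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CD} R.~Charney and M.~W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{ChP} R.~Charney and L.~Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. \textbf{46} (2014).

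\bibitem{CFR} D.~C. Cohen, M.~J. Falk and R.~C. Randell, \emph{Discriminantal bundles, arrangement groups, and subdirect products of free groups}, arXiv:1008.0417.

\bibitem{CrP} J.~Crisp and L.~Paris, \emph{The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group}, Invent. Math. \textbf{145} (2001).

\bibitem{Deligne} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972).

\bibitem{Dirac} G.~A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961).

\bibitem{Droms} C.~Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra \textbf{106} (1987).

\bibitem{DSS} C.~Droms, B.~Servatius and H.~Servatius, \emph{Surface subgroups of graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989).

\bibitem{EM} M.~Escart\'in Ferrer and C.~Mart\'inez-P\'erez, \emph{On the $\Sigma$-invariants of Artin groups satisfying the $K(\pi,1)$-conjecture}, arXiv:2309.03091.

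\bibitem{GP} E.~Godelle and L.~Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. \textbf{272} (2012).

\bibitem{Gordon} C.~McA. Gordon, \emph{Artin groups, $3$-manifolds and coherence}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004).

\bibitem{JS} K.~Jankiewicz and K.~Schreve, \emph{Right-angled Artin subgroups of Artin groups}, arXiv:2010.06046.

\bibitem{KS} A.~Karrass and D.~Solitar, \emph{The subgroups of a free product of two groups with an amalgamated subgroup}, Trans. Amer. Math. Soc. \textbf{150} (1970).

\bibitem{LM} J.~Lopez de Gamiz Zearra and C.~Mart\'inez-P\'erez, \emph{Around subgroups of Artin groups: derived subgroups and acylindrical hyperbolicity in the even FC-case}, arXiv:2405.16641.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Stallings} J.~Stallings, \emph{A finitely presented group whose $3$-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963).

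\bibitem{Wise} D.~T. Wise, \emph{The last incoherent Artin group}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\end{thebibliography}

\end{document}
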